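\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[mathscr]{euscript}

\numberwithin{equation}{section}

\newcommand{\sA}{\mathscr A}
\newcommand{\sC}{\mathscr C}
\newcommand{\sH}{\mathscr H}
\newcommand{\sJ}{\mathscr J}
\newcommand{\sQ}{\mathscr Q}
\newcommand{\sR}{\mathscr R}
\newcommand{\bR}{\mathbb R}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\head}[1]{\medskip\noindent{\bf #1.}}

\title[Quasicentral Modulus below the Trace Class]{The quasicentral modulus below the trace class and spectral measures of dimension less than one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study perturbations of $n$-tuples of commuting Hermitian operators from the Schatten--von~Neumann classes $\sC_p$, $0<p<1$. For products of Cantor sets of total dimension $d<1$ we find the exact critical exponent and prove the corresponding Weyl--von~Neumann and Kato--Rosenblum theorems. The exponent is smaller than $d$, and for equal factors it is $(n-1)d/(n-d)$. This answers a question of Voiculescu in the negative. For arbitrary spectral measures of packing dimension less than one, we characterize diagonalizability modulo every $\sC_p$ in terms of approximation by real algebraic curves.
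\end{abstract}

\subjclass[2020]{Primary 47A55; Secondary 28A78, 28A80, 47A40, 47B10}
\keywords{Quasicentral modulus, quasinormed Schatten class, singular spectrum, wave operator, algebraic curve}

\maketitle

\section{Introduction}
\label{sec1}

Voiculescu's quasicentral modulus $k_{\sJ}(\tau)$ is the obstruction to diagonalizing an $n$-tuple $\tau$ of commuting Hermitian operators modulo a normed ideal $\sJ$. In the known cases, the critical ideal for a $d$-dimensional spectral measure is the Lorentz ideal $\sC_d^-$. This was shown for Lebesgue measure in \cite{V1} and, using a lower bound of David and Voiculescu \cite{DV}, for Hausdorff measure on Cantor-like fractals of dimension $d>1$ in \cite{V3}. Ikeda and Izumi \cite{II} and Glickfield \cite{G} treated further classes of fractals.

If $d<1$, every normed ideal is too large and one has to use the quasinormed classes $\sC_p$, $0<p<1$. For one Hermitian operator the dimension then plays no role. An operator with singular spectral measure is diagonalizable mod $\sC_1$ (\cite{CP}) and, as observed in \cite{V4}, mod every $\sC_p$. Voiculescu asked (\cite{V4}, Problem~3.1) whether this is a general phenomenon: does $k_1(\tau)=0$ imply $k_p(\tau)=0$ for $0<p<1$, at least for commuting $n$-tuples? The usual lower bounds, which pair commutators with a singular integral in the dual ideal, cannot decide this, since $\sC_p$ and $\sC_1$ have the same dual.

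Here we show that the answer is negative, already for normal operators, and we determine what happens instead. Let $n\ge2$ and let $K\subset\bR^n$ be a product of Ahlfors regular Cantor sets of dimensions $d_j$, with $d=\sum d_j<1$. Define $p$ by
\begin{equation}\label{crit}
\sum_{j=1}^n\frac{d_j}{d_j+p(1-d_j)}=1 .
\end{equation}
We prove (Theorem~5.1) that $\sC_p$-perturbations preserve the part of $\tau$ which is absolutely continuous with respect to Hausdorff measure on $K$. If the spectrum of $\tau$ is in $K$, this part is the only obstruction to diagonalization mod $\sC_p$, and there is no obstruction mod $\sC_q$ for $q>p$. The critical exponent is smaller than $d$ and is not a function of $d$. For equal factors
\[
p=\frac{(n-1)d}{n-d}.
\]
For instance, multiplication by $z$ in $L^2$ of Hausdorff measure on the square of a Cantor set of dimension $1/3$ is diagonalizable mod $\sC_q$ iff $q>1/2$.

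For general spectral measures the role of small sets is taken over by thin neighborhoods of algebraic curves. We define an algebraic dimension using covers by $\delta_i$-neighborhoods of curves of degree $D_i$ and the sums $\sum D_i\delta_i^s$. Two commuting $n$-tuples which are equal mod $\sC_p$, $p\le1/20$, are unitarily equivalent off a set of algebraic dimension at most $\sqrt{20p}$ (Theorem~7.1). There is a converse (Theorem~7.2). Together they show that for a spectral measure of packing dimension less than one, $k_p(\tau)$ vanishes for all $p>0$ iff the measure is carried by a set of algebraic dimension zero. For self-similar measures this happens only if the support lies in a line.

The lower bounds come from splitting the perturbation into a part of small rank and a remainder, and estimating the first part by its rank. The curves are approximate versions of the discriminant curves of Liv\v sic \cite{LKMV}, which also occur for subnormal operators of finite type (see \cite{Y}).

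There are seven sections after this introduction. Section~2 has the operator preliminaries. In Section~3 we construct projections whose commutators have small rank, and in Section~4 we give a local criterion for the existence of wave operators. Products of Cantor sets are treated in Section~5. Section~6 contains the preliminaries on algebraic dimension, and Section~7 the results for general spectral measures. We end with some remarks in Section~8.

\section{Operator preliminaries}
\label{sec2}

Hilbert spaces are complex and separable, and $\sR_1^+$ is the set of finite rank operators $0\le A\le I$. Let $s_1(X)\ge s_2(X)\ge\dots$ be the singular values of $X$ and $|X|_p^p=\sum s_k(X)^p$. Throughout, $0<p\le1$. We have (see \cite{M} for the first inequality)
\begin{equation}\label{cp}
|X+Y|_p^p\le|X|_p^p+|Y|_p^p,\qquad |X|_p^p\le(\rank X)^{1-p}|X|_1^p .
\end{equation}
In particular
\begin{equation}\label{pow}
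|[A^k,T]|_p^p\le k\,|[A,T]|_p^p\quad\text{if }\|A\|\le1 .
\end{equation}
Operations on $n$-tuples are componentwise. The norm of an $n$-tuple, or of a point of $\bR^n$, is the maximum of the norms of its components. The constants $C,c>0$ may change from line to line.

A {\em commuting $n$-tuple} $\tau=(T_j)_{1\le j\le n}$ will always consist of bounded Hermitian operators. Its joint spectrum and essential spectrum are $\sigma(\tau)$ and $\sigma_e(\tau)$. The spectral measures of $\tau$ and $\tau'$ are denoted by $E$ and $E'$. We write $\tau\sim_p\tau'$ if $U\tau U^*-\tau'\in\sC_p$ for some unitary $U$. We say $\tau$ is diagonalizable mod $\sC_p$ if this holds for some $\tau'$ with an orthonormal basis of joint eigenvectors. As in \cite{V4}, we put
\[
k_p(\tau)=\liminf_{A\in\sR_1^+}|[A,\tau]|_p=\sup_P\ \inf\{|[A,\tau]|_p : A\in\sR_1^+,\ A\ge P\},
\]
where $P$ runs over the finite rank projections.

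The next two statements are due to Voiculescu \cite{V1} for normed ideals. We check that his arguments do not need convexity.

\head{Lemma 2.1}
{\em Let $\tau$ and $\tau^{(i)}$ be commuting $n$-tuples and $A_m\in\sR_1^+$.

{\rm a)} If $A_m\to I$ strongly, then $k_p(\tau)\le\liminf|[A_m,\tau]|_p$. This applies if $\|[A_m,\tau]\|\to0$ and $A_m\xi\to\xi$ for a cyclic vector $\xi$.

{\rm b)} We have $\sup_i k_p(\tau^{(i)})^p\le k_p(\bigoplus_i\tau^{(i)})^p\le\sum_i k_p(\tau^{(i)})^p$.
}

\begin{proof}
The operator $P+(I-P)A_m(I-P)$ majorizes $P$. Its difference with $A_m$ has rank at most $2\rank P$ and tends to zero in norm, hence in $\sC_p$. Under the assumptions in the second sentence of a), $A_mf(\tau)\xi\to f(\tau)\xi$ for all polynomials $f$. Part b) follows from a) by taking compressions and finite direct sums.
\end{proof}

\head{Proposition 2.1}
{\em Let $\tau$ and $\alpha$ be commuting $n$-tuples.

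{\rm a)} If $k_p(\alpha)=0$ and $\sigma(\alpha)\subset\sigma_e(\tau)$, then $\tau\oplus\alpha\sim_p\tau$.

{\rm b)} $\tau$ is diagonalizable mod $\sC_p$ iff $k_p(\tau)=0$.
}

\begin{proof}
a) Let $\tilde\alpha$ be the sum of infinitely many copies of $\alpha$. Since $k_p(\tilde\alpha)=0$, there are $A_m\in\sR_1^+$ with $A_0=0$, $A_m\uparrow I$, $A_{m+1}A_m=A_m$ and $\sum|[A_m,\tilde\alpha]|_p^p<\infty$. Put
\[
B_m=\sin(\pi A_m/2)\cos(\pi A_{m-1}/2).
\]
Then $B_m^2=\sin^2(\pi A_m/2)-\sin^2(\pi A_{m-1}/2)$, so $\sum B_m^2=I$. Applying \eqref{pow} to the power series gives $\sum|[B_m,\tilde\alpha]|_p^p<\infty$.

Let $F_m$ be the span of the ranges of $B_m$ and of the components of $\tilde\alpha B_m$. We choose recursively isometries $V_m$ from $F_m$ into the space of $\tau$, with orthogonal ranges, so that
\[
|(\tau V_m-V_m\tilde\alpha)B_m|_p^p\le2^{-m}.
\]
As $B_m$ has finite rank, it is enough to make the operator norm small. To do so, partition $\sigma(\alpha)$ into finitely many Borel sets $\omega$ of small diameter and pick $z_\omega\in\omega$. Map the images of $F_m$ under the corresponding spectral projections of $\tilde\alpha$ isometrically onto spaces of approximate joint eigenvectors of $\tau$ for the $z_\omega$. Since $z_\omega\in\sigma_e(\tau)$, these spaces can be taken orthogonal to each other and to the earlier ranges.

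Now $V=\sum V_mB_m$ is an isometry and
\[
\tau V-V\tilde\alpha=\sum_m\big((\tau V_m-V_m\tilde\alpha)B_m+V_m[\tilde\alpha,B_m]\big)\in\sC_p .
\]
Hence $\tau\sim_p\tilde\alpha\oplus\tau_1$, where $\tau_1$ is the compression of $\tau$ to $\ker V^*$. Since $\tilde\alpha\oplus\alpha\cong\tilde\alpha$, a) follows.

b) Suppose $\tau-\tau_0\in\sC_p$ with $\tau_0$ diagonal, and let $P_m\uparrow I$ be finite rank projections commuting with $\tau_0$. Then $|[P_m,\tau]|_p=|[P_m,\tau-\tau_0]|_p\to0$. For the converse we may discard the pure point part, by Lemma~2.1, so that $\sigma(\tau)=\sigma_e(\tau)$. If $\tau_0$ is diagonal with $\sigma(\tau_0)=\sigma_e(\tau_0)=\sigma(\tau)$, then $\tau\sim_p\tau\oplus\tau_0\sim_p\tau_0$ by a).
\end{proof}

\section{Projections with commutators of small rank}
\label{sec3}

The upper bounds in \cite{V1} and \cite{V3} use the projection onto the span of the pieces of a vector in small spectral boxes. We modify this projection so that its commutators keep the same trace norm, up to a constant, but have much smaller rank. The functions we use are those of barycentric rational interpolation (see \cite{B}).

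Let $V_j\subset\bR$ be finite sets and $r_j>0$, $1\le j\le n$, so that
\begin{equation}\label{sep}
\sum_{w\in V_j\setminus\{v\}}\frac{r_j}{|v-w|}\le\kappa\quad\text{for all }v\in V_j .
\end{equation}
Let $S\subset V=V_1\times\dots\times V_n$ and let $\tau$ be a commuting $n$-tuple. For $w\in S$ let $h_w$ be a vector in the spectral subspace of the box $\prod_j[w_j-r_j,w_j+r_j]$, with $0<b\le\|h_w\|\le1$. Put $h=\sum_{w\in S}h_w$.

\head{Lemma 3.1}
{\em There are $c,C$ depending only on $n$ with the following property. If $\kappa\le cb$, there is a projection $P$ of rank $|S|$, with range in the cyclic subspace of $h$, such that

{\rm a)} $\|(I-P)\xi\|\le C\kappa b^{-1}\|\xi\|$ for $\xi$ in the span of the $h_w$, and $Ph=h$ if $S=V$;

{\rm b)} $\rank[P,T_j]\le2\prod_{i\ne j}|V_i|$ and $|[P,T_j]|_1\le Cb^{-1}r_j|S|$.
}

\begin{proof}
We may assume $\kappa\le1/4$, so the boxes are disjoint. For $w\in V_j$ consider the rational functions
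\[
g_j(x)=\Big(\sum_{v\in V_j}\frac1{x-v}\Big)^{-1},\qquad f_{j,w}(x)=\frac{g_j(x)}{x-w}.
\]
Clearly $\sum_wf_{j,w}=1$. Let $|x-v|\le r_j$ with $v\in V_j$. For $w\ne v$ we have $|x-w|\ge|v-w|/2$, so that
\[
\Big|\frac1{f_{j,v}(x)}-1\Big|=\Big|\sum_{w\ne v}\frac{x-v}{x-w}\Big|\le2\kappa .
\]
This gives $|f_{j,v}(x)-1|\le4\kappa$, $|g_j(x)|\le2r_j$, and $|f_{j,w}(x)|\le4r_j/|v-w|$ for $w\neq v$. Thus $|f_{j,w}(x)-\delta_{vw}|\le\Theta_j(v,w)$, where $\Theta_j$ is a symmetric matrix with nonnegative entries and row sums at most $8\kappa$.

For $w\in V$ put $f_w(x)=\prod_jf_{j,w_j}(x_j)$. On the box centered at $v\in V$, the function $|f_w-\delta_{vw}|$ is bounded by the $(v,w)$ entry of $\bigotimes_j(1+\Theta_j)-1$. This matrix has norm at most $C\kappa$. Define operators on $\ell^2(S)$ by
\[
Ye_w=f_w(\tau)h,\qquad Y_0e_w=h_w .
\]
Since the boxes are disjoint, $\|Y-Y_0\|\le C\kappa$ and $Y_0$ is bounded below by $b$. So $Y$ is bounded below by $b/2$ if $c$ is small. Let $P$ be the projection onto the range of $Y$. The estimate in a) follows, and the other assertion in a) holds because $\sum_{w\in V}f_w=1$.

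Fix $j$, and let $w'$ be $w$ with the $j$-th coordinate deleted. The vector
\[
u_{w'}=(T_j-w_j)Ye_w=g_j(T_j)\prod_{i\ne j}f_{i,w_i}(T_i)h
\]
depends only on $w'$, and $\sum_{w'}\|u_{w'}\|^2\le Cr_j^2\|h\|^2\le Cr_j^2|S|$. Define $F$ on $\ell^2(S)$ by $Fe_w=u_{w'}$. Its rank is at most $\prod_{i\ne j}|V_i|$. If $N(w')$ is the number of points of $S$ over $w'$, then
\[
|F|_1\le\sum_{w'}\|u_{w'}\|N(w')^{1/2}\le Cr_j|S| .
\]
Since $(I-P)T_jP=(I-P)FY^{-1}P$, we get b).
\end{proof}

\section{A local criterion for wave operators}
\label{sec4}

Fix exponents $a_1,\dots,a_n\ge1$. Let $B(z,t)$ be the open ball for the metric $\rho(z,w)=\max_j|z_j-w_j|^{1/a_j}$. Let $\sQ_t$ be the standard partition of $\bR^n$ into half-open boxes with sides $t^{a_j}$. For $Q\in\sQ_t$ let $Q^*$ be the union of $Q$ and its $3^n-1$ neighbors. The $\rho$-diameter of $Q^*$ is at most $3t$, and $B(z,t)\subset Q^*$ for $z\in Q$.

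Let $\tau,\tau'$ be commuting $n$-tuples on $\sH$. For $\psi\in C_c^\infty(\bR^n)$ write $\psi(z)=\int e^{iu\cdot z}\check\psi(u)\,du$ and put
\[
\psi[Y]=\int\check\psi(u)e^{iu\cdot\tau'}Ye^{-iu\cdot\tau}du,\qquad\psi_t(z)=\psi(t^{-a_1}z_1,\dots,t^{-a_n}z_n).
\]
The maps $Y\mapsto\psi_t[Y]$ are bounded, uniformly in $t$, for the operator norm and for the trace norm. They commute with left multiplication by $E'(\omega)$ and right multiplication by $E(\omega)$. On $\sC_2$ they are the double operator integrals with symbol $\psi_t(z'-z)$ (see \cite{BS}).

Let $X$ be a bounded operator such that $M_j=T_j'X-XT_j\in\sC_1$ for all $j$. Integration by parts gives
\begin{equation}\label{parts}
(z_j\psi)[X]=\psi[M_j]=T_j'\psi[X]-\psi[X]T_j .
\end{equation}
Fix a real even function $\varphi\in C_c^\infty((-1,1)^n)$ with $\varphi(0)=1$, and put
\[
W_t=\varphi_t[X],\qquad M_{j,Q}=E'(Q^*)M_jE(Q^*).
\]
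The function $(\partial_j\varphi)_t(z'-z)$ vanishes if $z\in Q\in\sQ_t$ and $z'\notin Q^*$. Differentiating $\varphi_t$ and using \eqref{parts}, we therefore get
\begin{equation}\label{cook}
t\frac{d}{dt}W_t=-\sum_{j=1}^na_jt^{-a_j}\sum_{Q\in\sQ_t}E'(Q^*)\,(\partial_j\varphi)_t[M_{j,Q}]\,E(Q).
\end{equation}

The following result is a local form of the methods of Cook and Friedrichs (see \cite{K}, Chapter~X). Wave operators of this kind for $\sC_n^-$-perturbations go back to \cite{V2}; see also \cite{BV}.

\head{Proposition 4.1}
{\em Assume $M_j=T_j'-T_j\in\sC_1$ for all $j$, and put
\[
\beta(z,t)=\max_jt^{-a_j}\|E'(B(z,t))M_jE(B(z,t))\| .
\]
Let $\Omega$ be the set of $z\in\bR^n$ which are joint eigenvalues of neither $\tau$ nor $\tau'$ and satisfy $\int_0^1\beta(z,t)\,dt/t<\infty$. Then there is a unitary $W:E(\Omega)\sH\to E'(\Omega)\sH$ with $W\tau=\tau'W$. If $\xi\in E(\Omega)\sH$ and $e^{-iu_m\cdot\tau}\xi\to0$ weakly, then $e^{iu_m\cdot\tau'}e^{-iu_m\cdot\tau}\xi\to W\xi$ in norm.
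}

\begin{proof}
We take $X=I$. Since $\beta$ is lower semicontinuous, $\Omega$ is a Borel set. By Egorov's theorem it is, up to a null set of $E$ and $E'$, an increasing union of compact sets $G$ for each of which
\[
\epsilon(t_0)=\sup_{z\in G}\int_0^{t_0}\beta(z,t)\frac{dt}t\to0\quad\text{as }t_0\to0 .
\]
Fix such a $G$. For $Q\in\sQ_t$ let $\beta_Q=\max_jt^{-a_j}\|M_{j,Q}\|$ if $Q$ meets $G$, and $\beta_Q=0$ otherwise.

Let $w\in\bR^n$ and let $z$ be a $\rho$-nearest point of $G$. If $w\in Q^*$ and $Q$ meets $G$, then $Q^*\subset B(z,7t)$, so $\beta_Q\le C\beta(z,7t)$. Hence
\[
\int_0^{t_0}\sum_{Q\in\sQ_t}\beta_Q1_{Q^*}(w)\frac{dt}t\le C\epsilon(7t_0)\quad\text{for all }w .
\]
We integrate this against the spectral measures of two vectors $\xi,\eta$. With \eqref{cook} and the Cauchy--Schwarz inequality we get, for $t_1<t_0$,
\[
\begin{aligned}
|\langle(W_{t_0}-W_{t_1})E(G)\xi,\eta\rangle|
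&\le C\int_0^{t_0}\sum_{Q\in\sQ_t}\beta_Q\|E(Q^*)\xi\|\,\|E'(Q^*)\eta\|\frac{dt}t\\
&\le C\epsilon(7t_0)\|\xi\|\,\|\eta\| .
\end{aligned}
\]
So $W_G=\lim_{t\to0}W_tE(G)$ exists in norm. By \eqref{parts}, $\|T_j'W_t-W_tT_j\|\le Ct^{a_j}$. Thus $W_G\tau=\tau'W_G$, and in particular $W_G=E'(G)W_G$.

The operators $e^{iu\cdot\tau'}e^{-iu\cdot\tau}-I$ are compact, hence so are $W_t-I$ and $W_G-E(G)$. Then $W_G^*W_G-E(G)$ is a compact Hermitian operator on $E(G)\sH$ commuting with $\tau$. It is zero, because $\tau$ has no joint eigenvectors there. Exchanging $\tau$ and $\tau'$ replaces $W_t$ by $W_t^*$ and $W_G=\lim E'(G)W_tE(G)$ by $W_G^*$. So we also have $W_GW_G^*=E'(G)$.

As $G$ increases, the $W_G$ define the unitary $W$. For the last assertion, note that
\[
(e^{iu\cdot\tau'}e^{-iu\cdot\tau}-W)E(G)\xi=e^{iu\cdot\tau'}(E(G)-W_G)e^{-iu\cdot\tau}\xi .
\]
This tends to zero along $u_m$ by compactness, and $E(G)\xi$ approximates $\xi$.
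\end{proof}

\section{$k_p$ for products of Cantor sets}
\label{sec5}

From now on $n\ge2$. Let $\mu_j$ be probability measures with compact supports $K_j\subset\bR$ such that
\[
C^{-1}r^{d_j}\le\mu_j([x-r,x+r])\le Cr^{d_j}\qquad(x\in K_j,\ 0<r\le1),
\]
where $d_j>0$ and $d=\sum d_j<1$. The measure $\mu=\mu_1\otimes\dots\otimes\mu_n$ on $K=\prod K_j$ is comparable to $d$-dimensional Hausdorff measure. Let $\tau_K$ be the $n$-tuple of multiplications by the coordinates in $L^2(\mu)$. For a commuting $n$-tuple $\tau$ we write $\tau=\tau_{ac}\oplus\tau_s$ for its Lebesgue decomposition with respect to $\mu$. In this section constants depend only on the $\mu_j$.

The left-hand side of \eqref{crit} decreases in $p$, equals $n$ at $p=0$, and is less than $1$ at $p=d$. So \eqref{crit} has a unique solution $p\in(0,d)$, which we fix. We use Section~4 with the exponents $a_j=(d_j+p(1-d_j))^{-1}>1$. They satisfy
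\begin{equation}\label{exp}
\sum_ja_jd_j=1,\qquad1-a_jd_j=pa_j(1-d_j).
\end{equation}

\head{Lemma 5.1}
{\em Let $\tau,\tau'$ be commuting $n$-tuples, $\|X\|\le1$ and $M_j=T_j'X-XT_j\in\sC_p$. Then
\[
\int_0^\infty t^{-a_j}\sum_{Q\in\sQ_t}\mu(Q^*)\,|M_{j,Q}|_1\frac{dt}t\le C|M_j|_p^p .
\]
}

\begin{proof}
Fix $t$ and put $\theta=t^{a_j(1-d_j)}$. Split the Schmidt expansion as $M_j=F+H$, where $F$ contains the singular values larger than $\theta$, and let $R=\rank F$.

Let $J$ run over the $j$-th sides of the boxes in $\sQ_t$, and let $J^*$ be the tripled interval. For an operator $Y$ put
\[
Y_J=E'(\{z_j\in J^*\})\,Y\,E(\{z_j\in J^*\}).
\]
Subtracting the midpoint of $J$ from $T_j$ and $T_j'$ shows that $\|(M_j)_J\|\le3t^{a_j}$. We use this for the first $R$ singular values of $(M_j)_J$. For the others we use $s_{R+k}((M_j)_J)\le s_k(H_J)$, which holds because $\rank F_J\le R$. This gives
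\begin{equation}\label{slab}
|(M_j)_J|_1\le3Rt^{a_j}+|H_J|_1 .
\end{equation}

For disjoint sets $\omega_i$ we have $\sum_i|E'(\omega_i)YE(\omega_i)|_1\le|Y|_1$. Hence $\sum_J|H_J|_1\le3|H|_1$, and the sum of $|M_{j,Q}|_1$ over the $Q$ with $j$-th side $J$ is at most $3^{n-1}|(M_j)_J|_1$. For these $Q$, \eqref{exp} gives
\[
\mu(Q^*)\le C\mu_j(J^*)t^{1-a_jd_j}=C\mu_j(J^*)\theta^p .
\]
Now use \eqref{slab}, with $\sum_J\mu_j(J^*)=3$ for its first term and $\mu_j(J^*)\le Ct^{a_jd_j}$ for its second. We obtain
\[
\begin{aligned}
t^{-a_j}\sum_Q\mu(Q^*)|M_{j,Q}|_1&\le C\theta^p\big(R+\theta^{-1}|H|_1\big)\\
&=C\theta^p\sum_k\min(1,s_k(M_j)/\theta).
\end{aligned}
\]
Finally, $dt/t$ is a constant multiple of $d\theta/\theta$, and
\[
\int_0^\infty\theta^p\min(1,s/\theta)\frac{d\theta}\theta=\frac{s^p}{p(1-p)} .\qedhere
\]
\end{proof}

\head{Lemma 5.2}
{\em We have $k_p(\tau_K)<\infty$. If $\sigma(\tau)\subset K$, then $k_p(\tau_s)=0$, and $k_q(\tau)=0$ for $p<q\le1$.
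}

\begin{proof}
Let $0<t<1$ and $r_j=t^{a_j}$. Choose a maximal $r_j$-separated set $v_1<v_2<\dots$ in $K_j$, and partition $K_j$ into Borel cells according to the nearest $v_i$. Each cell lies within $r_j$ of its $v_i$ and has measure comparable to $r_j^{d_j}$. Thus there are at most $Cr_j^{-d_j}$ cells, and
\[
v_{i+k}-v_i\ge cr_jk^{1/d_j}.
\]
Divide the $v_i$ into $L$ classes according to $i$ mod $L$. Since $d_j<1$, each class satisfies \eqref{sep} with $\kappa=C/L$. Taking products, we get a partition of $K$ into cells $K_w$ with $\mu(K_w)$ comparable to $t$, divided into $L^n$ classes.

Given a vector $\xi$, let $S$ be the set of $w$ with $E(K_w)\xi\ne0$, and let $h_w$ be $E(K_w)\xi$ normalized. For large $L$ we apply Lemma~3.1 to each class. The resulting projections are mutually orthogonal, and their sum $P$ satisfies
\[
\|(I-P)\xi\|\le CL^{-1}\|\xi\| .
\]
By \eqref{cp} and \eqref{exp}, for $p\le q\le1$,
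\begin{equation}\label{upper}
\begin{aligned}
|[P,T_j]|_q^q&\le CL^n(t^{a_jd_j-1})^{1-q}(t^{a_j}|S|)^q\\
&=CL^n(t|S|)^q\,t^{(q-p)a_j(1-d_j)} .
\end{aligned}
\end{equation}
Also $t|S|\le C\mu(\bigcup_{w\in S}K_w)\le C$.

By Lemma~2.1 it suffices to prove the vanishing statements when there is a cyclic vector $\xi$. If $q>p$, let first $t\to0$ and then $L\to\infty$; this gives $k_q(\tau)=0$. If the spectral measure is singular, $\xi$ can be approximated by vectors $E(Z)\xi$ with $Z$ compact and $\mu(Z)=0$. For such a vector $t|S|\to0$ as $t\to0$, so the same argument works with $q=p$.

For $\tau_K$ take $\xi=1$ and use instead $h_w=ct^{-1/2}1_{K_w}$. Then $b\le\|h_w\|\le1$ with $b$ independent of $t$, so Lemma~3.1 applies with a fixed $L$. All cells occur in $S$, hence $P\xi=\xi$. Moreover $\|[P,T_j]\|\le Ct^{a_j-1}\to0$, and \eqref{upper} with $q=p$ stays bounded. Lemma~2.1 gives $k_p(\tau_K)<\infty$.
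\end{proof}

\head{Theorem 5.1}
{\em Let $p$ be the solution of \eqref{crit} and let $\tau$ be a commuting $n$-tuple.

{\rm a)} If $\tau'$ is a commuting $n$-tuple and $\tau-\tau'\in\sC_p$, then $\tau_{ac}$ and $\tau'_{ac}$ are unitarily equivalent.

{\rm b)} If $\sigma(\tau)\subset K$ and $m$ is the multiplicity function of $\tau_{ac}$, then
\[
C^{-1}\int_Km\,d\mu\le k_p(\tau)^p\le C\|m\|_{L^\infty(\mu)} .
\]
In particular, $\tau$ is diagonalizable mod $\sC_p$ iff its spectral measure is singular with respect to $\mu$.

{\rm c)} If $\sigma(\tau)\subset K$, then $\tau$ is diagonalizable mod $\sC_q$ for every $q>p$.
}

\begin{proof}
a) For $z\in Q\in\sQ_t$ we have $\beta(z,t)\le\sum_jt^{-a_j}|M_{j,Q}|_1$. Lemma~5.1 with $X=I$ gives
\[
\int_K\int_0^1\beta(z,t)\frac{dt}t\,d\mu(z)<\infty .
\]
As $\mu$ has no atoms, the set $\Omega$ of Proposition~4.1 has full $\mu$-measure. So $W$ restricts to a unitary equivalence of $\tau_{ac}$ and $\tau'_{ac}$.

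b) The upper bound follows from Lemmas~2.1 and~5.2, since $\tau_{ac}$ is a direct summand of $\|m\|_\infty$ copies of $\tau_K$.

For the lower bound, realize $\tau_{ac}$ on $\bigoplus_iL^2(\{m\ge i\},\mu)$ and let $\xi_i$ be the function $1$ in the $i$-th summand. We use \eqref{cook} with $\tau'=\tau$ and $X=A\in\sR_1^+$. We have $W_t\to A$ as $t\to\infty$. Since $A$ has finite rank, $\langle W_t\xi_i,\xi_i\rangle$ is a finite sum of integrals of $\varphi_t(z'-z)$ against products of two atomless complex measures. So it tends to $0$ as $t\to0$.

The families $(E(Q)\xi_i)_i$ and $(E(Q^*)\xi_i)_i$ each consist of orthogonal vectors of norm at most $\mu(Q^*)^{1/2}$. Hence
\[
\sum_i|\langle YE(Q)\xi_i,E(Q^*)\xi_i\rangle|\le\mu(Q^*)|Y|_1\qquad(Y\in\sC_1).
\]
Integrating \eqref{cook} and using Lemma~5.1, we get
\[
\sum_i\langle A\xi_i,\xi_i\rangle\le C|[A,\tau]|_p^p .
\]
Since $\sum\|\xi_i\|^2=\int m\,d\mu$, the lower bound follows. The last assertion of b), and c), now follow from Proposition~2.1 and Lemma~5.2.
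\end{proof}

\head{Corollary 5.1}
{\em For every $p\in(0,1)$ there is a commuting pair $\tau$ with $0<k_p(\tau)<\infty$ and $k_q(\tau)=0$ for $p<q\le1$. Thus Problem~3.1 of \cite{V4} has a negative answer.
}

\begin{proof}
Take $\tau_K$, where $K_1=K_2$ is a self-similar Cantor set of dimension $p/(1+p)$.
\end{proof}

\head{Corollary 5.2}
{\em Let $p$ be the solution of \eqref{crit} and assume $\sigma(\tau)=\sigma_e(\tau)=\sigma(\tau')=\sigma_e(\tau')\subset K$. Then $\tau\sim_p\tau'$ iff $\tau_{ac}$ and $\tau'_{ac}$ have the same multiplicity function.
}

\begin{proof}
Necessity is Theorem~5.1~a). Conversely, Proposition~2.1 and Lemma~5.2 give $\tau\sim_p\tau\oplus\tau_s'\cong\tau'\oplus\tau_s\sim_p\tau'$.
\end{proof}

\section{Preliminaries on algebraic dimension}
\label{sec6}

By a {\em curve of degree at most $D$}, where $D\ge1$, we mean a subset of $\bR^n$ of dimension at most one which is the zero set of a real polynomial of degree at most $D$. A point is a curve of degree at most $2$. We denote the closed $\delta$-neighborhood of a set $\Gamma$ by $\Gamma^{(\delta)}$. For $s>0$ put
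\[
\sA_s(Z)=\inf\Big\{\sum_iD_i\delta_i^s : Z\subset\bigcup_i\Gamma_i^{(\delta_i)}\Big\},
\]
where the cover is countable, $\delta_i>0$, and $\Gamma_i$ is a curve of degree at most $D_i$. This set function is countably subadditive. Its class of null sets is invariant under dilations and increases with $s$. The {\em algebraic dimension} of $Z$ is $\inf\{s:\sA_s(Z)=0\}$. It does not exceed the Hausdorff dimension.

A {\em regular arc} of degree at most $k$ is a map $\gamma(x)=\sum_{i=0}^kc_ix^i$, $0\le x\le1$, with $c_i\in\bR^n$ and $\sum_{i\ge2}i^2|c_i|\le|c_1|/2$. Constant maps are allowed. With $\ell=|c_1|$ we have
\begin{equation}\label{arc}
\tfrac12\ell|x-y|\le|\gamma(x)-\gamma(y)|\le2\ell|x-y|,\qquad|\gamma''|\le\ell .
\end{equation}

We need the following case of the Yomdin--Gromov lemma, with the bounds of Binyamini and Novikov (\cite{BN}, Theorem~1). Let $X\subset[0,1]^n$ be semialgebraic of dimension at most one, defined by polynomials whose degrees have sum $D$. Then $X$ is covered by the images of at most $CkD^{N_0}$ maps $f:(0,1)\to X$ of class $C^k$ with $|f^{(i)}|\le i!$ for $i\le k$. Here $C$ and $N_0$ depend only on $n$.

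\head{Lemma 6.1}
{\em Let $\Gamma$ be a curve of degree at most $D$, let $0<\delta\le1$ and $k\in\mathbb N$. Then $\Gamma^{(\delta)}\cap[-1,1]^n$ is covered by the $C\delta$-neighborhoods of at most $CD^{N_0}\delta^{-1/k}\log(2/\delta)$ regular arcs of degree at most $k$, where $C=C(n,k)$.
}

\begin{proof}
Apply the quoted theorem to $\Gamma\cap[-2,2]^n$ after rescaling, and cut $(0,1)$ into at most $2\delta^{-1/k}$ intervals $J$ of length at most $\delta^{1/k}$. On $J$, each map $f$ is within $C\delta$ of a Taylor polynomial $g$ of degree less than $k$, and $|g'|\le C$.

Let $\Sigma$ be the set of real parts of the complex zeros of the nonzero components of $g'$. It has at most $nk$ points. The part of $J$ within $\delta$ of $\Sigma$ is mapped into $nk$ balls of radius $C\delta$. For a given $c>0$, the rest of $J$ is covered by $C\log(2/\delta)$ intervals $[x_0,x_0+h]$ with $0<h\le c\dist(x_0,\Sigma)$.

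Put $\gamma(x)=g(x_0+hx)$. Each nonzero component of $\gamma'$ equals its value at $0$ times a product of fewer than $k$ factors $1+\zeta x$ with $|\zeta|\le c$. So $\gamma$ is regular if $c=c(n,k)$ is small enough.
\end{proof}

A {\em self-similar measure} is a compactly supported probability measure with $\mu=\sum_i\pi_i(F_i)_*\mu$, for finitely many contracting similarities $F_i$ and weights $\pi_i>0$. Rotations and overlaps are allowed. The decay near lines used in the next proof is standard; compare \cite{KLW}.

\head{Lemma 6.2}
{\em If the support of a self-similar measure $\mu$ is not contained in a line, there is $s\in(0,1]$ such that $\sA_s(Z)=0$ implies $\mu(Z)=0$.
}

\begin{proof}
We may assume that the support $K$ lies in $[-1,1]^n$, and we may use Euclidean neighborhoods. For a word $w$ let $F_w$ be the corresponding composition of the $F_i$. Let $h(\epsilon)$ be the supremum of the measures of the $\epsilon$-neighborhoods of lines.

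Since $K$ contains three noncollinear points, there are $\epsilon_0>0$ and $l$ such that every line has distance more than $\epsilon_0$ from some $F_wK$ with $|w|=l$. Self-similarity then gives $h(\epsilon)\le(1-c)h(C\epsilon)$ for $\epsilon\le\epsilon_0$. By iteration, $h(\epsilon)\le C\epsilon^\alpha$ for some $\alpha\in(0,1]$.

We claim that $\mu(\gamma^{(\delta)})\le C\delta^{\alpha/4}$ for all regular arcs $\gamma$. We may assume $\delta<1$. If $\ell\le\delta^{1/2}$, then $\gamma^{(\delta)}$ lies in a ball of radius $C\delta^{1/2}$ and the claim is clear. Otherwise, write $\mu$ as a convex combination of measures $(F_w)_*\mu$ where the ratio of $F_w$ is comparable to $\delta^{3/4}$. By \eqref{arc}, the points of $\gamma$ within $\delta$ of $F_wK$ have parameters in an interval of length $C\delta^{3/4}/\ell$. On this interval $\gamma$ is within $C\delta^{3/2}/\ell\le C\delta$ of a line. So $(F_w)_*\mu(\gamma^{(\delta)})\le h(C\delta^{1/4})$, which proves the claim.

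Lemma~6.1 with $k>8/\alpha$ now gives $\mu(\Gamma^{(\delta)})\le CD^{N_0}\delta^{\alpha/8}$. Let $s=\alpha/(8N_0+8)$. If $D\delta^s\le1$, this bound is at most $C\delta^s$, and the lemma follows.
\end{proof}

\section{General spectral measures}
\label{sec7}

\head{Theorem 7.1}
{\em Let $0<s\le1$ and $p=s^2/20$. Let $\tau,\tau'$ be commuting $n$-tuples with $\tau-\tau'\in\sC_p$. Then there is a Borel set $Z$ with $\sA_s(Z)=0$, containing all joint eigenvalues of $\tau$ and $\tau'$, such that the restrictions of $\tau$ to $E(\bR^n\setminus Z)\sH$ and of $\tau'$ to $E'(\bR^n\setminus Z)\sH$ are unitarily equivalent.
}

\medskip
We may assume $\|\tau\|,\|\tau'\|\le1$. We use Proposition~4.1 with all $a_j=1$, and we allow constants to depend on $n$, $s$ and $|\tau-\tau'|_p$. The main step is an estimate at one scale.

\head{Lemma 7.1}
{\em For small $r$, the set $Z_r=\{z:\beta(z,r)>r^p\}$ satisfies $\sA_s(Z_r)\le Cr^p$.
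}

\begin{proof}
Since both $n$-tuples commute,
\[
T_j'M_k-T_k'M_j=T_k'T_j-T_j'T_k=M_kT_j-M_jT_k .
\]
So for $j\ne k$ and $x\in\bR^n$ we can define
\begin{equation}\label{pencil}
\begin{aligned}
L_{jk}(x)&=(T_j'-x_j)M_k-(T_k'-x_k)M_j\\
&=M_k(T_j-x_j)-M_j(T_k-x_k).
\end{aligned}
\end{equation}
Let $Y$ run over the operators $M_j$ and $L_{jk}(0)$. Each has at most $Cr^{-2p}$ singular values larger than $r^2$. Hence there is a projection $\Pi$ of rank $R$, $1\le R\le Cr^{-2p}$, such that for all these $Y$
\begin{equation}\label{trunc}
\|Y(I-\Pi)\|\le r^2,\qquad\|(I-\Pi)Y\|\le r^2 .
\end{equation}

Put $\kappa=r^{s/4}$. The measure $\nu(\omega)=\Tr\Pi(E(\omega)+E'(\omega))$ has mass $2R$. By taking a maximal disjoint family of balls, we cover the points with $\nu(B(z,r))>\kappa^2$ by at most $2R\kappa^{-2}$ balls of radius $2r$. Their contribution to $\sA_s$ is at most $Cr^{s/2-2p}\le Cr^p$.

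Let now $z\in Z_r$ and $B=B(z,r)$, with $\nu(B)\le\kappa^2$. Then $|z|\le2$, and $\|\Pi E(B)\|,\|\Pi E'(B)\|\le\kappa$. By \eqref{trunc},
\begin{equation}\label{light}
\|M_iE(B)\|\le3\kappa,\qquad\|M_iE'(B)\|\le3\kappa\qquad(1\le i\le n).
\end{equation}
There are an index $k$ and unit vectors $\xi\in E(B)\sH$, $\eta\in E'(B)\sH$ with $|\langle M_k\xi,\eta\rangle|>r^{1+p}$. Fix $j\ne k$ and consider on $\Pi\sH$ the matrix
\[
N(x)=r^{-1}\Pi L_{jk}(x)\Pi,
\]
which is an affine function of $x_j$ and $x_k$. The vectors $\xi_0=\Pi\xi$ and $\eta_0=\Pi\eta$ have norm at most $\kappa$. The two formulas in \eqref{pencil}, with \eqref{light}, give $\|L_{jk}(z)\xi\|\le6r\kappa$ and $\|L_{jk}(z)^*\eta\|\le6r\kappa$. Using \eqref{trunc} and $\partial_jN=-r^{-1}\Pi M_k\Pi$, we get for small $r$
\[
\|N(z)\xi_0\|\le11\kappa,\qquad\|N(z)^*\eta_0\|\le11\kappa,\qquad|\langle\partial_jN\,\xi_0,\eta_0\rangle|\ge r^p/2 .
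\]

Let $P(x)$ be the orthogonal projection of $\Pi\sH\oplus\Pi\sH$ onto the graph of $N(x)$. The vector $u(x)=(\xi_0,N(x)\xi_0)$ is in this graph, and $v=(-N(z)^*\eta_0,\eta_0)$ is orthogonal to the graph of $N(z)$. Differentiating $Pu=u$ gives
\[
\langle\partial_jP(z)u(z),v\rangle=\langle\partial_jN\,\xi_0,\eta_0\rangle .
\]
Since $\|u(z)\|,\|v\|\le12\kappa$, it follows that
\begin{equation}\label{fast}
|\partial_jP(z)|_2>\Lambda,\qquad\text{where }\Lambda=r^p/(300\kappa^2).
\end{equation}

On the other hand,
\[
P=\begin{pmatrix}I\\N\end{pmatrix}(I+N^*N)^{-1}\begin{pmatrix}I&N^*\end{pmatrix}.
\]
So the entries of $P$ are polynomials of degree at most $2R$ divided by $\Delta=\det(I+N^*N)\ge1$, which also has degree at most $2R$. Their real and imaginary parts are bounded by $1$ and, as functions of $x_j$, have at most $4R+1$ intervals of monotonicity. There are $4R^2$ entries, hence for every $x_k$
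\begin{equation}\label{length}
\int_{\bR}|\partial_jP|_2\,dx_j\le CR^3 .
\end{equation}

Put $q_{jk}=\Delta^4(|\partial_jP|_2^2-\Lambda^2)$. This is a real polynomial in $x_j,x_k$ of degree at most $8R$, and it does not depend on $z$. By \eqref{length} it does not vanish identically in $x_j$ for any value of $x_k$. By \eqref{fast} and \eqref{length} it has a zero $(x_j,z_k)$ with
\[
|x_j-z_j|\le\delta,\qquad\text{where }\delta=CR^3/\Lambda\le Cr^{s/2-7p}.
\]
Let $\Gamma_k$ be the zero set of $\sum_{j\ne k}q_{jk}^2$. Its fibers over the $k$-th axis are finite, so it is a curve of degree at most $16R$. Applying the above to each $j\ne k$ shows that $z\in\Gamma_k^{(\delta)}$. The $n$ sets $\Gamma_k^{(\delta)}$ contribute to $\sA_s$ at most
\[
CR\delta^s\le Cr^{s^2/2-7ps-2p}\le Cr^p .\qedhere
\]
\end{proof}

\head{Proof of Theorem 7.1}
By Lemma~7.1, the set of points lying in infinitely many $Z_{2^{-l}}$ is $\sA_s$-null. At all other points $\int_0^1\beta(z,t)\,dt/t<\infty$, because $\beta(z,t)\le2\beta(z,r)$ for $r/2\le t\le r$. Countable sets are also $\sA_s$-null. We can therefore take $Z=\bR^n\setminus\Omega$ in Proposition~4.1.\qed

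\medskip
For the converse, recall that a set of packing dimension less than $d$ is covered by countably many compact sets of upper box dimension less than $d$ (see \cite{F}).

\head{Theorem 7.2}
{\em Let $0<d<1$, $0<p\le1$ and $s=(1-d)p^2/(2N_0+6)$. Assume the spectral measure of $\tau$ is carried by an $\sA_s$-null set of packing dimension less than $d$. Then $\tau$ is diagonalizable mod $\sC_p$.
}

\begin{proof}
We may assume $\|\tau\|\le1$. By Lemma~2.1 and Proposition~2.1, it suffices to treat a cyclic $\tau$ and to show that every vector is close to the range of a finite rank projection $P$ with $|[P,\tau]|_p$ small.

Fix $\epsilon>0$. By approximation, we may consider a unit vector $\xi\in E(G)\sH$, where $G\subset[-1,1]^n$ is compact and is covered by $Cr^{-d}$ cubes of side $r$ for each $r\le1$. Constants may now depend on $n,p,d,G$ and $\epsilon$.

Cover a carrier of the spectral measure by sets $\Gamma_i^{(\delta_i)}$ with $\sum D_i\delta_i^s<\epsilon'\le1$. Finitely many of them carry $\xi$ up to an error $\epsilon$. Since $D_i\le\delta_i^{-s}$, Lemma~6.1 with $k=\lceil1/s\rceil$ replaces the $i$-th set by the $C\delta_i$-neighborhoods of at most
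\begin{equation}\label{count}
C\delta_i^{-(N_0+1)s}\log(2/\delta_i)
\end{equation}
regular arcs. Intersect all these neighborhoods with $G$ and make them disjoint.

Let $\omega\subset G\cap\gamma^{(C\delta)}$ be one of the resulting Borel sets. Choose a Borel map $x:\omega\to[0,1]$ with $|z-\gamma(x(z))|\le C\delta$, and put $H=x(\tau)$ on $E(\omega)\sH$. On this space $\|\tau-\gamma(H)\|\le C\delta$.

Let $r=\delta^{p/2}\ge\delta$. By \eqref{arc}, the set $\ell x(\omega)$ meets at most $N\le Cr^{-d}$ of the intervals $[lr,(l+1)r)$, $l\in\mathbb Z$. Divide these intervals into classes according to $l$ mod $L$. The left endpoints in each class satisfy \eqref{sep} with $\kappa=2(1+\log N)/L$. We can make $\kappa\le c\min(\epsilon,1)$ with $L\le C\log(2/\delta)$.

Apply Lemma~3.1 in each class to the single operator $\ell H$ and the normalized spectral pieces of $E(\omega)\xi$, and add the projections. We get $P_\omega\le E(\omega)$ of rank at most $N$ with
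\[
\|(I-P_\omega)E(\omega)\xi\|\le\epsilon\|E(\omega)\xi\|,\qquad|[P_\omega,\ell H]|_p^p\le CL(Nr)^p .
\]
The nonconstant coefficients of $\gamma$ are bounded by $\ell$, so \eqref{pow} gives
\[
\begin{aligned}
|[P_\omega,\tau]|_p^p&\le|[P_\omega,\gamma(H)]|_p^p+CN\delta^p\\
&\le CL(Nr)^p+CN\delta^p\le C\delta^{(1-d)p^2/2}\log(2/\delta).
\end{aligned}
\]

The last exponent equals $(N_0+3)s$. In view of \eqref{count}, the projection $P=\sum P_\omega$ satisfies $\|(I-P)\xi\|\le2\epsilon$ and
\[
|[P,\tau]|_p^p\le C\sum_i\delta_i^{2s}\log^2(2/\delta_i)\le C\epsilon' .
\]
Since $C$ does not depend on $\epsilon'$, this completes the proof.
\end{proof}

\head{Corollary 7.1}
{\em Let $\tau$ be a commuting $n$-tuple whose spectral measure is carried by a set of packing dimension less than one. The following are equivalent:

{\rm (i)} $k_p(\tau)=0$ for all $0<p<1$;

{\rm (ii)} $\tau$ is diagonalizable mod $\sC_p$ for every $p>0$;

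{\rm (iii)} the spectral measure is carried by a set of algebraic dimension zero.
}

\begin{proof}
Proposition~2.1 shows that (i) and (ii) are equivalent, and Theorem~7.2 shows that (iii) implies (ii). Assume (ii). Theorem~7.1 with $s=1/l$ and $\tau'$ diagonal gives an $\sA_{1/l}$-null set which carries $E'$, and hence also $E$. The intersection of these sets over $l\in\mathbb N$ has algebraic dimension zero.
\end{proof}

\head{Corollary 7.2}
{\em Let $\mu$ be a self-similar measure with support $K$, and let $\tau_\mu$ be the $n$-tuple of multiplications by the coordinates in $L^2(\mu)$.

{\rm a)} If $K$ is not contained in a line, there is $p>0$ such that commuting $n$-tuples which are equal mod $\sC_p$ have unitarily equivalent $\mu$-absolutely continuous parts.

{\rm b)} If $K$ has packing dimension less than one, then $k_p(\tau_\mu)=0$ for all $0<p<1$ iff $K$ is contained in a line.
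}

\begin{proof}
Combine Lemma~6.2 with Theorem~7.1 for a), and with Corollary~7.1 for b), noting that a line has algebraic dimension zero.
\end{proof}

\section{Concluding remarks}
\label{sec8}

\head{Remark 8.1}
The inequalities in Theorem~5.1~b) cannot be replaced by an integral formula like the one in \cite{V3}. Let $K$ be a power of a self-similar Cantor set whose pieces are translates of its dilate by $\lambda$. Then $\tau_K$ is a direct sum of $\lambda^{-d}$ translates of $\lambda\tau_K$. The values of $k_p^p$ on the summands add up to $\lambda^{p-d}k_p(\tau_K)^p$, which is larger than $k_p(\tau_K)^p$. So $k_p^p$ is not additive, even for summands with disjoint spectra.

\head{Remark 8.2}
We have determined the critical exponent only for products. For other self-similar measures not supported by a line, Corollary~7.2 shows that it is positive but does not give its value. The relations between $s$ and $p$ in Theorems~7.1 and~7.2 are not sharp enough for this purpose.

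\head{Remark 8.3}
The implication (ii)$\Rightarrow$(iii) in Corollary~7.1 does not use the assumption on packing dimension. The converse needs some assumption, as Lebesgue measure on a segment shows. We leave open the corresponding characterization for measures which are carried by a set of zero length but have packing dimension at least one.

\end{document}
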